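\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gD}{\mathfrak D}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gf}{\mathfrak f}
\newcommand{\gr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gM}{\mathfrak M}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bun}{Bun}
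\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\title[Optimal selectivity without the Eichler condition]{Optimal selectivity for quaternion Bass orders without the Eichler condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a quaternion division algebra over $F=\F_q(t)$, and let $\cO$ be a Bass order in $A$ of reduced discriminant $\gd$. Let $B$ be an order of discriminant $\gD$ in a geometric quadratic extension of $F$. Suppose that $q$ is odd and large in terms of $\varepsilon$. We prove that the number of optimal embeddings of $B$ into $\cO$ equals its mean over the spinor genus, up to a power saving, as soon as $\abs{\gD}\gg\abs{\gd}^{2+\varepsilon}$. In small characteristic the range carries an explicit extra factor. Spinor selectivity is therefore the only obstruction for each individual order, even though strong approximation is not available. The level, the Eichler invariants and the conductor are arbitrary. The exponent $2$ is best possible, whereas the Riemann hypothesis leads only to $4$. As an application, we prove the $\F_q[t]$-analogue, for large $q$, of the covering radius conjecture of Bourgain, Rudnick and Sarnak.
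\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global field, $A$ a quaternion $F$-algebra, and $K/F$ a quadratic field extension. Fix orders $\cO\subset A$ and $B\subset K$ such that $B$ embeds optimally into $\cO$ at every place. The \emph{optimal selectivity problem} asks whether a global optimal embedding exists. Under the Eichler condition, strong approximation turns this into a problem about spinor genera, which class field theory can decide. Otherwise a spinor genus may contain many types of orders, and class field theory only decides whether at least one of them receives $B$. This leaves the following question.

\begin{que}\label{que}
Suppose that the Eichler condition fails. For which $B$ does \emph{every} order in a selected spinor genus admit an optimal embedding of $B$?
\end{que}

There is an obstruction of size. Let $\gd$ be the reduced discriminant of $\cO$ and $\gD$ the discriminant of $B$. In a typical genus, about $\abs{\gD}^{1/2}$ embeddings are shared among about $\abs{\gd}$ ideal classes. So one needs $\abs{\gD}$ to exceed roughly $\abs{\gd}^2$. We show that for Bass orders over $\F_q(t)$, with $q$ large, essentially nothing more is needed. The precise statement is Theorem~\ref{thm:main}. We prove nothing over number fields.

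The modern theory of selectivity starts with Chinburg and Friedman \cite{CF}. Optimal selectivity for Eichler orders was settled by Maclachlan \cite{Mac}, by Arenas, Arenas-Carmona and Contreras \cite{AAC}, and by Voight \cite[Chapter~31]{Voight}. Xue and Yu \cite{XY} developed the spinor version, and Peng and Xue \cite{PX} gave an explicit criterion for Bass orders under a condition at the dyadic primes. As Peng and Xue point out, this theory says little about an individual order once the Eichler condition fails.

For a fixed definite order over $\mathbb Q$, Question~\ref{que} is the subject of the theorem of Duke and Schulze-Pillot \cite{DSP}; see also \cite{EOY}. Liu, Masri and Young \cite{LMY} obtained a polynomial dependence on $\gd$ for maximal orders of prime discriminant. Over function fields there are theorems of the same kind by Altu\u{g} and Tsimerman \cite{AT}, by El-Guindy, Masri, Papanikolas and Zeng \cite{EMPZ}, and by Saettone \cite{Sae}. All of these rest on a spectral expansion. With the Lindel\"of bound for every term, that expansion gives an error of about $\abs{\gD}^{1/4}$ against a main term $\abs{\gD}^{1/2}/\abs{\gd}$, so it stops at $\abs{\gD}>\abs{\gd}^{4}$. For quadratic forms over $\F_q[t]$ in at least five variables, optimal strong approximation is due to Sardari and Zargar \cite{SZ}. The present problem has three variables.

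Our proof counts points on the variety of embeddings by \'etale cohomology. It follows the general plan of Shende and Tsimerman \cite{ST} and of Sawin \cite{Sawin}: identify the cohomology of high degree, and control the rest by an exponential bound on Betti numbers. We compare the variety with its deformations. The comparison can break down on a set of large dimension. The key point is that every large component of this set determines an isotropic line over $\overline{\F}_q(t)$. As $A$ is a division algebra, Frobenius fixes none of these lines, and so these components contribute no trace.

Several auxiliary ideas are borrowed. Lemma~\ref{lem:trivial} is modelled on the formal arc theorem of Grinberg, Kazhdan and Drinfeld \cite{Dr}. Logarithmic derivatives are used in Lemma~\ref{lem:bad} much as in \cite{Sawin}. Step (III) is a geometric circle method in the spirit of Browning and Sawin \cite{BS}. The exactness of Hecke functors modulo degenerate sheaves, used in Step (IV), goes back to Gaitsgory \cite{Ga}.

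We state the main theorem in \S\ref{sec:main} and treat the local theory in \S\ref{sec:bass}. The proof occupies \S\ref{sec:proof}, in four steps. Examples and applications are in \S\ref{sec:ex}.

\textbf{Notation.} From now on $k=\F_q$ has odd characteristic $p$, and $X=\PP^1_k$, $F=k(t)$. For a place $\gp$ we put $q_\gp=q^{\deg\gp}$, and for a divisor $\ga$ we put $\abs{\ga}=q^{\deg\ga}$. The algebra $A$ is a division algebra, $\widehat A$ is its full adele ring, and a superscript $1$ means reduced norm one. The space $V$ of pure quaternions carries the anisotropic form $Q(v)=v^2$, with polarization $\ip{u,v}=uv+vu$. The group $\widehat A^\times$ acts on orders, lattices and vectors by conjugation, written $g\cdot$. The letter $C$ denotes an absolute constant that may change from line to line.

\section{Basic notions and the main theorem}\label{sec:main}

It is convenient to impose a condition at every place. An \emph{$X$-lattice} in an $F$-vector space is a vector bundle on $X$ with that generic fiber. It is determined by its completions. An \emph{$X$-order} is an $X$-lattice whose completions are orders, and it is \emph{Bass} if they are all Bass. No place is left free, so the Eichler condition always fails. Orders over $k[t]$ are recovered in \S\ref{sec:ex}.

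Let $\cO\subset A$ and $B\subset K$ be $X$-orders. Write $\gd=\sum n_\gp\gp$ for the reduced discriminant of $\cO$, and $\gD$ for the discriminant of $B$. The set of \emph{optimal embeddings}
\[
\Emb(B,\cO):=\{\varphi:K\to A\mid \varphi(K_\gp)\cap\cO_\gp=\varphi(B_\gp)\text{ for all }\gp\}
\]
is finite. The \emph{spinor genus} of $\cO$ consists of the orders $g\cdot\cO$ with $g\in A^\times\widehat A^1$. As in \cite{XY,PX}, put $\Delta(B,\cO)=1$ if one of them admits an optimal embedding of $B$, and $\Delta(B,\cO)=0$ otherwise. The \emph{spinor mean} is
\[
E_{\rm sg}(B,\cO):=\int_{A^1\backslash\widehat A^1}\abs{\Emb(B,g\cdot\cO)}\,dg,
\]
where $dg$ is the invariant probability measure. It is positive exactly when $\Delta(B,\cO)=1$, and \eqref{eq:siegel} expresses it in local terms. Lastly, put
\[
\omega(\cO):=\sum_{n_\gp\ge p}\deg\gp .
\]

\begin{thm}\label{thm:main}
For each $0<\varepsilon\le1$ there are $q_0$ and $\delta>0$, depending only on $\varepsilon$, such that the following holds for all odd $q\ge q_0$. Let $\cO$ be a Bass $X$-order in $A$. Let $B$ be an $X$-order in a quadratic field extension $K\ne\F_{q^2}(t)$, with $\Emb(B_\gp,\cO_\gp)\neq\emptyset$ for all $\gp$. Suppose that
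\begin{equation}\label{eq:range}
\deg\gD\ge(2+\varepsilon)\deg\gd+1000\,(1+\omega(\cO)).
\end{equation}
Then:
\begin{enumerate}[label=(\Roman*)]
\item $\Emb(B,\cO)\ne\emptyset$ if and only if $\Delta(B,\cO)=1$;
\item $\bigl|\,\abs{\Emb(B,\cO)}-E_{\rm sg}(B,\cO)\bigr|\le\abs{\gD}^{-\delta}E_{\rm sg}(B,\cO)$.
\end{enumerate}
\end{thm}

\begin{rem}
We have $\omega(\cO)\le(\deg\gd)/p$. So for $p\ge1000/\varepsilon$, condition \eqref{eq:range} follows from $\deg\gD\ge(2+2\varepsilon)\deg\gd+1000$, for every Bass order. In any odd characteristic, $\omega(\cO)$ vanishes if all $n_\gp<p$, and it stays bounded if the higher exponents occur at a fixed set of places. The coefficient $2$ cannot be lowered (Example~\ref{ex:sharp}), and both values of $\Delta$ occur in the range \eqref{eq:range} (Example~\ref{ex:sel}).
\end{rem}

The local hypothesis implies that $K$ embeds into $A$. Write $K=F(\sqrt D)$. Embeddings of $K$ correspond to the $F$-points of the quadric
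\[
\cX:=\{v\in V\mid Q(v)=D\}.
\]
Fix $v_*\in\cX(F)$, and let $\chi_K$ be the quadratic character of $K/F$. Define $\kappa_\gp:\cX(F_\gp)\to\{\pm1\}$ by $\kappa_\gp(g\cdot v_*)=\chi_{K,\gp}(\Nr g)$, and put $\kappa=\prod\kappa_\gp$ on adelic points.

\section{Quaternion Bass orders}\label{sec:bass}

In this section we work at one place $\gp$, with valuation ring $O$ and uniformizer $\pi$. We assume $q_\gp>64$. For a lattice $\Lambda\subset V_\gp$, put $\Omega(\Lambda)=\cX(F_\gp)\cap\Lambda$, and let $M$ be the fractional ideal generated by $Q(\Lambda)$.

\begin{defn}
The lattice $\Lambda$ has \emph{type} $(a,\nu,b)$, where $a\ge0$ and $\nu\in\{0,1\}$, if $b=\ord D-\ord M$ and, for some basis of $\Lambda$ and some generator of $M$,
\[
Q=u_1y^2+\pi^a(u_2x^2+u_3\pi^\nu z^2),\qquad u_i\in O^\times.
\]
It is \emph{unimodular} if $a=\nu=0$. It is \emph{reduced} if $\Omega(\Lambda)\neq\emptyset$ and either $\Lambda$ is unimodular or $b=0$. We put $\beta(\Lambda)=b-2a-\nu$.
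\end{defn}

\begin{lem}\label{lem:type}
Let $\cO_\gp$ be Bass, let $B_\gp=O[\pi^i\sqrt D]$, and put $\Lambda=\pi^{-i}(\cO_\gp\cap V_\gp)$. Then $\Lambda$ has a type with $a+2\nu=n_\gp$ and $b=\ord\gD-\nu$. The map $\varphi\mapsto\varphi(\sqrt D)$ identifies $\Emb(B_\gp,\cO_\gp)$ with $\Omega^*:=\Omega(\Lambda)\smallsetminus\Omega(\pi\Lambda)$.
\end{lem}

\begin{proof}
By \cite[Chapter~22]{Voight}, $\cO_\gp$ is the even Clifford algebra of a diagonal ternary form. Let $m_1\le m_2\le m_3$ be the valuations of its coefficients. Then $n_\gp=m_1+m_2+m_3$, and $\cO_\gp\cap V_\gp$ is diagonal with valuations $m_1+m_2$, $m_1+m_3$, $m_2+m_3$. A local Bass order contains a maximal quadratic order \cite[Proposition~1.11]{Brz}, so $m_1+m_2\le1$. Take $\nu=m_2$ and $a=m_3-m_2$. The remaining assertions are immediate.
\end{proof}

The gauge form $dv/dQ$ defines an invariant measure $\mu_\gp$ on $\cX(F_\gp)$. We normalize it so that
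\[
\mu_\gp(\Omega(\Lambda))=q_\gp^{\beta(\Lambda)/2}\alpha(\Lambda),
\]
where $\alpha(\Lambda)=\lim_j q_\gp^{-2j}\#\{v\in\Lambda/\pi^j\Lambda\mid Q(v)\equiv D\bmod\pi^jM\}$ is the local density. For a reduced lattice we have $1/2\le\alpha\le2$. Indeed, if $b=0$ then $\alpha$ is $2$ or $1\pm q_\gp^{-1}$. If $b\ge1$ then $\alpha(\Lambda)=1-q_\gp^{-2}+q_\gp^{-1}\alpha(\pi\Lambda)$.

The next proposition is a lattice form of Brzezinski's recursion \cite[Lemma~3.18]{Brz}, which is also the main tool of \cite{PX}.

\begin{prop}\label{prop:local}
In Lemma~\ref{lem:type}, suppose that $\Omega^*\ne\emptyset$. There is an integer $\beta^*$, with $\ord\gD-2n_\gp\le\beta^*\le\ord\gD$, having the following properties.
\begin{enumerate}
\item The indicator function of $\Omega^*$ is a signed sum of at most $5^b$ indicator functions of sets $\Omega(\Lambda_1)$. Here $\Lambda_1$ is reduced, with $\beta(\Lambda_1)\le\beta^*$, $b(\Lambda_1)\le b$ and $a(\Lambda_1)+\nu(\Lambda_1)\le n_\gp$.
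\item For each $v\in\Omega^*$, the set $\{v'\in\Omega^*\mid\kappa_\gp(v')=\kappa_\gp(v)\}$ has measure at least $q_\gp^{\beta^*/2}/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a non-unimodular lattice with $b\ge1$. If $a\geq1$, every solution has $\pi\mid y$. If $a=0$ and $u_1y^2+u_2x^2$ is anisotropic, every solution has $\pi\mid x,y$. Passing to the corresponding sublattice keeps $\Omega$ and changes the type as follows.
\[
\begin{array}{c|c|c|c}
&\text{from}&\text{to}&\text{change of }\beta\\ \hline
\text{(i)}&(a,\nu,b),\ a\ge2&(a-2,\nu,b-2)&+2\\
\text{(ii)}&(1,1,b)&(1,0,b-1)&0\\
\text{(iii)}&(1,0,b)&(0,1,b-1)&0\\
\text{(iv)}&(0,1,b)&(1,0,b-1)&-2
\end{array}
\]
In the remaining case $Q=x_1x_2+u_3\pi z^2$, and every solution has $\pi\mid x_1$ or $\pi\mid x_2$. These conditions define two unimodular lattices with the same $\beta$, whose intersection has type $(1,0,b-1)$.

Starting from $\Lambda$, we thus reach one or two reduced \emph{terminal} lattices whose sets $\Omega$ cover $\Omega(\Lambda)$. Let $\beta^*$ be their invariant. Steps (iii) and (iv) in succession, in either order, multiply the lattice by $\pi$. This cannot happen, since $\Omega^*\neq\emptyset$. So (iv) occurs at most once, and only if $\nu=1$ at the start. Hence $b-2a-3\nu\le\beta^*\le b$, which gives the stated bounds.

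For (1), apply the recursion with inclusion--exclusion to $\Lambda$ and to $\pi\Lambda$, and discard empty sets. This gives at most $4b+1$ terms. Each set lies in $\Omega(\Lambda)$, so comparison of measures gives $q_\gp^{\beta(\Lambda_1)/2}\le8q_\gp^{\beta^*/2}$. Thus $\beta(\Lambda_1)\le\beta^*$.

For (2), let $\Lambda_1$ be a terminal lattice containing $v$. Then $v$ is primitive in $\Lambda_1$. The orthogonal group of $\Lambda_1$ is transitive on primitive solutions. For $b=0$ this follows by reflecting in $v\pm v'$, and in the unimodular case from the rational canonical form in $\mathrm{Mat}_2(O)$. The group acts on $\kappa_\gp$ through a character, so at least half of the primitive solutions have the sign of $v$. They are evenly distributed over the smooth points of the quadric modulo $\pi$, of which there are at least $q_\gp^2-q_\gp$. Those in $\pi\Lambda$ reduce into a plane through the origin, which contains at most $2q_\gp$ points of the quadric. Since $(q_\gp^2-q_\gp)/2-2q_\gp\ge q_\gp^2/4$, assertion (2) follows.
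\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{Step (I): reduction to reduced lattices}

An $X$-lattice $\Lambda\subset V$ is \emph{reduced} if every $\Lambda_\gp$ is. The values of $Q$ generate a line bundle $M$, and $D$ is a section of $M$ with divisor $\sum b_\gp\gp$. Put
\[
N(\Lambda)=\#\{v\in H^0(X,\Lambda)\mid Q(v)=D\},\qquad n=\deg M,\qquad e=\chi(\Lambda)-\chi(M).
\]
Thus $e$ is the expected dimension of the variety of solutions. Taking the determinant of $Q$ gives
\begin{equation}\label{eq:e}
2e-4=n-\sum(2a_\gp+\nu_\gp)\deg\gp=\sum\beta(\Lambda_\gp)\deg\gp .
\end{equation}
Let $\omega(\Lambda)$ be the total degree of the places where $a_\gp$ is a positive multiple of $p$. Steps (II)--(IV) will prove the following theorem.

\begin{thm}\label{thm:count}
Suppose that $K\neq\F_{q^2}(t)$. Let $\Lambda$ be reduced, and suppose that $r:=\lfloor e/30\rfloor\ge\max(1,\omega(\Lambda))$. Then
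\[
\abs{N(g\cdot\Lambda)-N(\Lambda)}\le C^nq^{e-(r-3)/2}\qquad\text{for all }g\in\widehat A^1 .
\]
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
It suffices to prove (II) when $\Delta(B,\cO)=1$. For a compact open set $\Omega$ of adelic points of $\cX$, we have the mean value formula of Kneser and Weil \cite{Kn,Weil}:
\begin{equation}\label{eq:siegel}
\int_{A^1\backslash\widehat A^1}\#\bigl(\cX(F)\cap g\cdot\Omega\bigr)\,dg=2\mu(\Omega\cap\{\kappa=1\}),\qquad\mu=q^2\prod_\gp\mu_\gp .
\end{equation}
Here the product is ordered by degree, and $\mu$ is the Tamagawa measure by \eqref{eq:e}. To obtain the formula, unfold the integral. The group $A^1$ and the stabilizers have Tamagawa numbers $1$ and $2$. By class field theory, the $A^1$-orbits on $\cX(F)$ correspond bijectively to the $\widehat A^1$-orbits on which $\kappa=1$.

Put $s=\deg\gD$ and $e^*=2+\frac12\sum\beta_\gp^*\deg\gp$. By Proposition~\ref{prop:local} and \eqref{eq:range},
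\[
500(1+\omega(\cO))\le e^*,\qquad \varepsilon's\le e^*\le s/2+2,\qquad\text{where }\varepsilon'=\varepsilon/(4+2\varepsilon).
\]
At most $2s$ places divide $\gd+\gD$. At every other place, $\kappa_\gp$ is constant on $\Omega_\gp^*$, and this set has measure $1+\chi_K(\gp)/q_\gp$. The product of these measures is $L(1,\chi_K)/\zeta_F(2)$, up to the missing factors. By the Riemann hypothesis for curves, it lies between $C^{-s}$ and $C^s$. Since $\Delta=1$, the set $\prod\Omega_\gp^*$ has a point with $\kappa=1$. So Proposition~\ref{prop:local}(2) gives
\begin{equation}\label{eq:lower}
E_{\rm sg}(B,\cO)\ge C^{-s}q^{e^*}.
\end{equation}

By Proposition~\ref{prop:local}(1), $\abs{\Emb(B,g\cdot\cO)}$ is a signed sum of at most $5^s$ terms $N(g\cdot\Lambda)$. Each $\Lambda$ is reduced, with $e\le e^*$, $n\le s$ and $\omega(\Lambda)\le\omega(\cO)$. If $e\ge e^*/2$, Theorem~\ref{thm:count} shows that $N(\Lambda)$ differs from its mean by at most $C^sq^{59e^*/60+2}$.

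Suppose that $e<e^*/2$. As $q$ is large and $\deg\gd\le e^*/\varepsilon'$, there is a place $\gq\nmid\gd$ of degree at most $e^*/4$. For a suitable $j$, the reduced lattice $\Lambda(j\gq)\supset\Lambda$ has $e^*/2\le e\le3e^*/4$, and it has $n\le2s$ by \eqref{eq:e}. Apply Theorem~\ref{thm:count} and \eqref{eq:siegel} to this lattice. They show that $N(\Lambda)$ and its mean are both at most $C^sq^{3e^*/4}$.

By \eqref{eq:lower}, the total relative error is at most $C^sq^{2-e^*/60}\le C^sq^{-\varepsilon's/120}$. So we may take $\delta=\varepsilon'/240$ once $q$ is large.
\end{proof}

\subsection{Step (II): the boundary}

Let $\Lambda$ be reduced, with $e\ge2$. Unless Frobenius is mentioned, we work over $\bar k$, and $\xi$ denotes a point of $X(\bar k)$. Put
\[
\ga=\sum a_\gp\gp,\qquad M'=M(-\ga),\qquad\Lambda_\fg=\{v\in\Lambda\mid\ip{v,\Lambda}\subset M(-\fg)\},\qquad\Lambda'=\Lambda_\ga,
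\]
where $\fg$ is any effective divisor. Locally $\Lambda'$ is given by $\pi^a\mid y$. Hence $Q$ maps $\Lambda'$ to $M'$, and $\chi(\Lambda')-\chi(M')=e$.

\begin{lem}\label{lem:aniso}
Every line subbundle of $\Lambda_\fg$ has degree at most $(n-\deg\fg)/2$. Both $\Lambda$ and $\Lambda'$ are sums of line bundles of degree at least $e-2$.
\end{lem}

\begin{proof}
Let $L\subset\Lambda_\fg$ be a line subbundle. If $L$ is not isotropic, then $Q$ gives a nonzero map $L^2\to M(-\fg)$. If $L$ is isotropic, its Frobenius conjugate $L'\subset\Lambda$ spans a different isotropic line, because $V$ is anisotropic over $F$. Then $L\otimes L'\to M(-\fg)$ is nonzero, and $\deg L'=\deg L$. This proves the first assertion. With $\fg=0$, it shows that the least summand of $\Lambda$ has degree at least $\deg\Lambda-n=e-2$. The same argument applies to $(\Lambda',M')$.
\end{proof}

Let $\mathcal A=O_X+M'^{-1}\Lambda'\Lambda'\subset A$ be the even Clifford order of $\Lambda'$. Then $\cG=\mathcal A^\times/\mathbb G_m$ is a smooth affine group scheme over $X$. Its Lie algebra is $\bigwedge^2\Lambda'\otimes M'^{-1}$, acting by
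\[
(u_1\wedge u_2)(v)=\ip{v,u_1}u_2-\ip{v,u_2}u_1 .
\]
Since $[\mathcal A,\Lambda]\subset\Lambda'$ and $\Lambda'\mathcal A\cap V=\Lambda'$, the group $\cG$ preserves $\Lambda$ and acts trivially on $\Lambda/\Lambda'$. At unimodular points it is $\mathrm{PGL}_2$. Let $\Bun$ be the smooth stack of $\cG$-torsors on $X$.

We deform $(\Lambda,D)$ over a smooth $k$-scheme $T$ of dimension $d$, with base point $\tau\in T(k)$, in one of two ways.
\begin{enumerate}[label=(\Alph*)]
\item All $b_\gp\le1$, the lattice is fixed, and $D$ varies. Here $T\subset H^0(M)$ is the open set of sections whose zeros are simple and lie at unimodular points.
\item The section $D$ is fixed, and $\Lambda$ is twisted by the torsor given by a smooth map $T\to\Bun$. We shrink $T$ so that $H^1(\Lambda')=0$ on every fiber.
\end{enumerate}
Let $Y\to T$ be the scheme of solutions of $Q(v)=D$. Let $\cK$ be the direct image with compact supports of $\Ql$ under this map.

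We compactify $Y$ as follows. The classes $\sigma\in H^0(\Lambda/\Lambda')$ with $Q(\sigma)\equiv D\bmod\ga$ form a finite \'etale cover $\widetilde T\to T$. Over $\widetilde T$, put
\[
\mathcal W=\{(v,w)\in\Lambda\oplus O_X\mid v\equiv w\sigma\bmod\Lambda'\},\qquad P(v,w)=Q(v)-Dw^2\in M'.
\]
Let $\overline Y\subset\PP(H^0(\mathcal W))$ be defined by $P=0$. It is projective over $T$, and $Y$ is its open subset $w\ne0$. The boundary $\partial$ of $\overline Y_\tau$ is a disjoint union of copies of the projectivized isotropic cone in $H^0(\Lambda')$.

Let $R$ be the completed local ring of $\widetilde T$ at a geometric point above $\tau$. At each $\xi$ there are a coordinate $\pi$ and bases over $R[[\pi]]$ in which
\begin{align}
P&=x^2+y^2+z^2-\pi^bw^2&&\text{if $\xi$ is unimodular},\label{eq:nf1}\\
P&=2wy+\pi^ay^2+x^2+\pi^\nu z^2&&\text{otherwise}.\label{eq:nf2}
\end{align}
In case (B) this holds because the torsor is trivial over $R[[\pi]]$. In case (A), the section $D$ is locally either the square of a unit or a coordinate. The form \eqref{eq:nf2} arises on substituting $w+\pi^ay$ for $y$. Note that these normal forms do not involve the parameters of $T$. Call $\xi$ \emph{ordinary} if $a=\nu=b=0$ there.

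Let $R'$ be an Artin local $R$-algebra with residue field $\bar k$ and maximal ideal $\mathfrak m$. A \emph{local solution} at $\xi$ is a zero $u=(x,y,z,w)$ of $P$ with $x,y,z\in R'[[\pi]]$ and $w\in R'$. For $s\in\mathfrak m[[\pi]]$, the following \emph{moves} take local solutions to local solutions with the same $w$:
\begin{enumerate}
\item the Cayley transform of $s\,u_1\wedge u_2$, for $u_1,u_2\in\Lambda'_\xi$;
\item at an ordinary point, $u(\pi)\mapsto u(\pi+s)$;
\item at a non-unimodular point, with $\varsigma=1+s$,
\[
(x,y,z)\mapsto\bigl(\varsigma^{a/2}x(\varsigma\pi),\ \varsigma^ay(\varsigma\pi),\ \varsigma^{(a+\nu)/2}z(\varsigma\pi)\bigr).
\]
\end{enumerate}
Two local solutions are \emph{equivalent} if they differ by finitely many moves and their inverses.

Let $v\in H^0(\Lambda')$ be nonzero and isotropic, and let $v^\perp\subset\Lambda'$ be its orthogonal subbundle. Write a dot for $d/d\pi$. The derivatives of the three moves at $v$ are multiples of $(u_1\wedge u_2)(v)$, of $\dot v$, and of
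\[
\theta v:=\bigl(\pi\dot x+\tfrac a2x,\ \pi\dot y+ay,\ \pi\dot z+\tfrac{a+\nu}2z\bigr).
\]
Let $\cT\subset v^\perp$ be the subsheaf generated at each $\xi$ by those of these vectors that belong to a move allowed there. It equals $v^\perp$ at the ordinary points where $v\neq0$. Call $v$ \emph{free} if $H^1(X,\cT)=0$.

\begin{lem}\label{lem:trivial}
Let $v$ be free. \'Etale locally at $v$, the affine cone over $\overline Y$, together with its function $w$, is the product of its fiber over $\tau$ with $T$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a nonempty finite set containing the zeros of $v$ and the non-ordinary points. Let $I\subset R'$ be an ideal with $\mathfrak mI=0$, and let $u$ be a global solution over $R'/I$ deforming $v$. Suppose we are given local solutions $u_\xi$ over $R'$ for $\xi\in\Sigma$, all with the same $w$, and each equivalent to $u$ modulo $I$. We claim that $u$ lifts to a global solution that is equivalent to $u_\xi$ at each $\xi\in\Sigma$.

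Moves lift from $R'/I$ to $R'$, so we may assume that $u_\xi$ lifts $u$. On the affine curve $X\smallsetminus\Sigma$ we have $\ip{v,\Lambda'}=M'$. So there $u$ lifts to a solution $u'$ with the given $w$. Each difference $u'-u_\xi$ is a Laurent section of $I\otimes v^\perp$. Since $H^1(\cT)=0$, we can change $u'$ by a section of $I\otimes v^\perp$ so that every difference lies in $I\otimes\cT_\xi$. Then $u'$ is regular on $X$, and it differs from $u_\xi$ by moves with parameters in $I[[\pi]]$. This proves the claim.

The claim holds equally for the constant family, which has the same local solutions. Let $R_1$ and $R_2$ be the completed local rings at $v$ for the two families. Dividing either one by $\mathfrak m_R$ and by the square of its maximal ideal gives the same ring $R_0$. Start with the tautological solution over $R_0$, and apply the claim repeatedly, taking the $u_\xi$ from the universal solution over $R_2$. We obtain an $R[w]$-algebra map $R_1\to R_2$ that induces the identity on $R_0$ and is therefore onto. By symmetry there is also a surjection $R_2\to R_1$. A surjective endomorphism of a noetherian ring is bijective, so $R_1\simeq R_2$ over $R[w]$. Now apply Artin approximation \cite[Corollary~2.6]{Artin}.
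\end{proof}

Fix an integer $r\ge\max(1,\omega(\Lambda))$. Let $L$ be an isotropic line in $V\otimes_F\bar k(t)$, with generator $v_L$. A cone of isotropic sections is \emph{$L$-thin} if its image under $v\mapsto\ip{v,v_L}$ has dimension at most $14r$. For $L\neq L'$, the values $\ip{v,v_L}$ and $\ip{v,v_{L'}}$ determine an isotropic $v$ up to two choices. Hence
\begin{equation}\label{eq:thin}
\text{a cone that is thin for two different lines has dimension at most }28r.
\end{equation}

\begin{lem}\label{lem:bad}
The isotropic sections of $\Lambda'$ that are not free lie in the union of a closed cone of dimension at most $e-r$ and finitely many closed thin cones.
\end{lem}

\begin{proof}
\emph{Parametrization.} At a non-unimodular point, $\Lambda'$ carries the form $\pi^ay^2+x^2+\pi^\nu z^2$. Its isotropic vectors are covered by finitely many sublattices on which the form is $\pi^{a+\nu}$ times a unimodular one. For $\nu=0$, write $x^2+z^2=x_1x_2$ and impose $\pi^i\mid x_1$, $\pi^{a-i}\mid x_2$, where $0\le i\le a$. For $\nu=1$, first impose $\pi^a\mid x^2+\pi z^2$. This gives $\pi^a$ times a form with $(a,\nu)=(1,0)$, and we apply the previous case. All these sublattices have colength $a+\nu$.

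We obtain finitely many bundles $\Lambda''\subset\Lambda'$, and each isotropic line subbundle of $\Lambda'$ lies in one of them. Each $\Lambda''$ is unimodular with the same invariant $e$. By Grothendieck's splitting theorem,
\[
\Lambda''=O(h+j)\oplus O(h)\oplus O(h-j),\qquad Q=x_1x_3-x_2^2,\qquad h=e-2,\ j\ge0.
\]
The locus $x_3=0$ is thin for the first summand. If $h-j<14r$, so is the whole isotropic cone of $\Lambda''$. In the remaining cases,
\[
v=fv_0,\qquad v_0=(\phi_1^2,\phi_1\phi_2,\phi_2^2),
\]
where $v_0$ vanishes nowhere as a section of a twist of $\Lambda'$. Here $f,\phi_1,\phi_2$ are binary forms of degrees $m$, $d_1=d_2+j$ and $d_2\ge0$, with $m+2d_2=h-j\ge14r$. Therefore
\begin{equation}\label{eq:dichotomy}
d_2\ge4r\qquad\text{or}\qquad m\ge6r .
\end{equation}
For fixed degrees, the triples $(f,\phi_1,\phi_2)$ form an open subset of an affine space of dimension $e+1$, and the map to $v$ has one-dimensional fibers. It suffices to show that $v$ is free outside a subset of codimension $r$.

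\emph{The sheaf $\cT$.} Put $\cT''=(v^\perp\cap\Lambda'')(-\dv f)$. Varying $(\phi_1,\phi_2)$ identifies $\cT''$ with $O(d_1)\oplus O(d_2)$, and $\cT''/O_Xv$ with $O(d_1+d_2)$. Call $\xi$ \emph{degenerate} if $\ip{v_0,\Lambda'_\xi}$ is not the unit ideal. At all other points, the first move gives $\cT_\xi\supset\cT''_\xi$. At a simple ordinary zero of $f$, the vector $\dot v=\dot fv_0+f\dot v_0$ shows that $\cT_\xi$ also contains $\pi^{-1}v$.

At a degenerate point, $y(v_0)$ is a unit and $a\ge1$. Put $O=\bar k[[\pi]]$, and let $\rho v=(-\pi^\nu z,0,x)$. This vector lies in $\cT_\xi$ by the first move. The form takes the value $-\pi^{a+\nu}y(v_0)^2$ on $\rho v_0$, so $\rho v_0\notin\pi\Lambda''$. It follows that $\cT''_\xi\subset Ov+O\rho v$. Now put $\zeta=x+\iota z$, where $\iota^2=-\pi^\nu$. Then $\zeta\bar\zeta=-\pi^ay^2$, and $\theta\zeta/\zeta=a/2+\pi\dot\zeta/\zeta$ lies in $O[\iota]$. Computing its trace, we find
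\[
\theta v\in\eta v+O\rho v,\qquad\eta:=a+\pi\dot y/y .
\]
Let $c_\xi=\ord\eta$, which may be infinite. Then $\cT_\xi\supset O\pi^{c_\xi}v+O\rho v$.

\emph{Two subsets of codimension at least $r$.} First discard the $f$ with at most $m-r$ distinct ordinary zeros. Each remaining $f$ has at least $m-2r$ simple ordinary zeros, and the non-ordinary part of $\dv f$ has degree less than $r$.

Next suppose that $\sum c_\xi\ge4r$. Choose an effective divisor $\gc=\sum c'_\xi\xi$ of degree $4r$ with $c'_\xi\le c_\xi$; there are finitely many possibilities. At each point of $\gc$ we have $p\mid a+\ord_\xi f$. So $\gc$ has at most $\omega(\Lambda)+r\le2r$ distinct points. Multiplying $y$ by a unit $\varsigma$ adds $\pi\dot\varsigma/\varsigma$ to $\eta$. The units modulo $\gc$ with $\pi\dot\varsigma\equiv0$ form a subgroup of codimension
\[
\sum\bigl(c'_\xi-\lceil c'_\xi/p\rceil\bigr)\ge\tfrac23(4r-2r)\ge r.
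\]
If $d_2\ge4r$, then reduction of $(\phi_1,\phi_2)$ modulo $\gc$ is a linear surjection, and we let the units act on its target. If $m\ge6r$, we fix the non-ordinary part of $\dv f$ and treat the remaining factor of $f$ in the same way. In either case the condition $\eta\equiv0\bmod\gc$ has codimension at least $r$ in each orbit. We discard this locus as well.

\emph{Conclusion.} Now $\sum c_\xi<4r$, and we use \eqref{eq:dichotomy}. If $d_2\ge4r$, then $\cT$ contains $\cT''(-\sum c_\xi\xi)$, which has no $H^1$. If $m\ge6r$, the line subbundle of $\cT$ through $v$ has degree at least $m-2r-4r\geq0$, and the quotient has degree at least $d_1+d_2\ge0$. In both cases $v$ is free.
\end{proof}

Fix an isomorphism $\Ql\simeq\mathbb C$. For a Frobenius module $H$, let $H^{>J}$ be the part on which the eigenvalues have absolute value greater than $q^{J/2}$. This is an exact functor of $H$. We use the perverse $t$-structure of \cite{BBD}, and call a complex \emph{lisse} if its cohomology sheaves are lisse.

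\begin{prop}\label{prop:point}
Suppose that $29r\le e$ and $\dim Y\le d+e$, and put $J=2e-r+3$. Let $\cK_1\to\cK\to\cK_2$ be a distinguished triangle over $k$, with $\cK_1\in{}^pD^{<d+J}$ and $\cK_2$ lisse. Then
\[
\Bigl|N(\Lambda)-\sum_{i\ge J}(-1)^i\tr\bigl(\mathrm{Frob}\mid H^i(\cK_{2,\tau})^{>J}\bigr)\Bigr|\le C^nq^{J/2}.
\]
\end{prop}

\begin{proof}
Let $\mathcal F$ be the extension by zero of $\Ql$ from $Y$ to $\overline Y$. Write $i_\tau$ for the inclusion of $\tau$, and also for that of $\overline Y_\tau$. Let $\mathcal C$ be the cone of the canonical map
\[
i_\tau^*\mathcal F\longrightarrow i_\tau^!\mathcal F(d)[2d].
\]
The fiber is cut out by $d$ equations and $\mathcal F\in{}^pD^{\le d+e}$, so the target lies in ${}^pD^{\le e}$. The map is an isomorphism for a product family. By Lemma~\ref{lem:trivial}, the closure $Z$ of the support of $\mathcal C$ therefore contains no free point of $\partial$.

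Put $s=e-r$, so that $s\geq 28r$. Let $Z_1$ be an irreducible component of $Z$ of dimension at least $s+2$. Each component of $Z_1\cap\partial$ has dimension at least $s+1$. By Lemma~\ref{lem:bad} and \eqref{eq:thin}, the cone over it is thin for exactly one line. Components belonging to different lines meet in dimension at most $s-1$. By Grothendieck's connectedness theorem \cite[XIII, \S2]{SGA2}, removing a set of that dimension cannot disconnect the hyperplane section $Z_1\cap\partial$. So all its components belong to a single line $L(Z_1)$. Moreover, if $L(Z_1)\ne L(Z_2)$, then $Z_1\cap Z_2\cap\partial$ has dimension at most $s-1$, and hence $\dim(Z_1\cap Z_2)\le s$.

Let $S$ be the union of these intersections and of the components of $Z$ of dimension at most $s+1$. Then $Z\smallsetminus S$ is a disjoint union of open and closed pieces $Z_L$, indexed by isotropic lines. Since $\dim S\le s+1\le e$, the complex $R\Gamma(S,\mathcal C)$ lies in degrees at most $e+s+1=J-2$. Therefore
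\[
H^i(\overline Y_\tau,\mathcal C)=\bigoplus_LH^i_c(Z_L,\mathcal C)\qquad(i\ge J).
\]
Frobenius permutes these summands as it permutes the lines. It fixes none of them, since $V$ is anisotropic. So its trace on $H^i(\overline Y_\tau,\mathcal C)^{>J}$ is zero for $i\geq J$.

By proper base change there is a triangle
\[
R\Gamma_c(Y_\tau,\Ql)\to i_\tau^!\cK(d)[2d]\to R\Gamma(\overline Y_\tau,\mathcal C).
\]
The complex $i_\tau^!\cK_1[2d]$ lies in degrees less than $J$, and $\cK_2$ is lisse. So in degrees $i\ge J$ the middle term has cohomology $H^i(\cK_{2,\tau})$. By Deligne's theorem \cite{Deligne}, $H^i_c(Y_\tau)^{>J}=0$ for $i\le J$. The long exact sequence now shows that the sum in the statement is the alternating trace on $H_c^*(Y_\tau)^{>J}$.

Finally, $Y_\tau$ is defined by $n+1$ quadrics in $n+1+e$ variables. By \cite[Theorem~12]{Katz}, the sum of its compactly supported Betti numbers is at most $C^n$. The trace formula completes the proof.
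\end{proof}

\subsection{Step (III): the squarefree case}

\begin{prop}\label{prop:sqfree}
Suppose that all $b_\gp\le1$, that $r\ge\max(1,\omega(\Lambda))$, and that $29r\le e$. Then there is a number $\mathfrak S$ such that
\[
\abs{N(g\cdot\Lambda)-\mathfrak S}\le C^nq^{e-(r-3)/2}\qquad\text{for all }g\in\widehat A^\times .
\]
\end{prop}

\begin{proof}
We use deformation (A), so $d=n+1$ and $\dim Y=h^0(\Lambda)=d+e$. The complex $\cK$ extends to $RQ_!\Ql$ on $H^0(M)$. Its Fourier transform is $\Theta[d]$, where
\[
\Theta_\lambda=R\Gamma_c\bigl(H^0(\Lambda),\mathcal L_\psi(\lambda\circ Q)\bigr),\qquad\lambda\in H^0(M)^\vee .
\]
Say that $\lambda$ has \emph{denominator} $\gr$ if it vanishes on $H^0(M(-\gr))$. Let $\gM$ be the closed set of those $\lambda$ having a denominator $\ga+\gr'$, with $\gr'$ effective of degree $r$. Let $\cK_1\to\cK\to\cK_2$ correspond to the excision triangle for the complement of $\gM$ and for $\gM$.

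\emph{Minor arcs.} The stalk $\Theta_\lambda$ lies in degree $d+e+\dim\operatorname{rad}(\lambda\circ Q)$, and the Fourier transform is $t$-exact \cite{Laumon}. So $\cK_1\in{}^pD^{<d+J}$ will follow from
\begin{equation}\label{eq:minor}
\dim\{(\lambda,v)\mid\lambda\notin\gM,\ \lambda(\ip{v,H^0(\Lambda)})=0\}\le d+e-r .
\end{equation}
The pairs with $v=0$ contribute $d$. To each $v\ne0$ we attach a line subbundle $L\subset\Lambda$. Let $m$ be its degree, and let $\fg$ be the largest divisor with $L\subset\Lambda_\fg$. There are finitely many possibilities for $\fg$. Put $\gamma=\deg\fg$, and let $\gamma^+$ be the degree of the positive part of $\fg-\ga$. The orthogonal subbundle $L^\perp\subset\Lambda$ has degree $e-2+m+\gamma$.

If $H^1(v^\perp)=0$, let $L$ be the line subbundle through $v$. Given $L$, the section $v$ has $m+1$ parameters. The functional $\lambda$ has denominator $\fg+\dv v$, so it has $m+\gamma$ parameters. As $\lambda\notin\gM$, we have $m+\gamma^+>r$.

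If $H^1(v^\perp)\ne0$, let $L$ be the summand of $v^\perp$ of larger degree. Then $m\ge e+\deg\dv v>r$, and $\lambda$ has $m+1-e$ parameters. Also $H^1(L^\perp)=0$. For otherwise $v$ would be a section of a line subbundle of degree at least $e+m$, contrary to $\deg\dv v<m$. So, given $L$, the section $v\in H^0(L^\perp)$ has $e+m+\gamma$ parameters.

In both cases $m+\gamma^+>r$, and the dimension is at most
\[
2m+\gamma+h^0(\Lambda_\fg(-m)).
\]
Let $m_1\ge m_2\ge m_3$ be the degrees of the summands of $\Lambda_\fg$. By Lemma~\ref{lem:aniso}, $m\le m_1\le(n-\gamma)/2$. If $m>m_3$, the displayed bound is therefore at most $n+2=d+1$. Suppose $m\le m_3$. Since $\Lambda_\fg$ has colength at least $\gamma+\gamma^+$ in $\Lambda$, the bound is at most $d+e-m-\gamma^+$. This proves \eqref{eq:minor}.

\emph{Major arcs.} We show that $\cK_2$ is lisse on $T$. Up to a shift and a twist, its stalk at $D$ is the compactly supported cohomology of $\mathcal L_\psi(\lambda(Q(v)-D))$ on $\gM\times H^0(\Lambda)$. By \eqref{eq:e}, $2(\deg\ga+r)\le n$, so each $\lambda\in\gM$ has a unique least denominator. Stratify $\gM$ by the non-unimodular part $\gr_0$ of this divisor and by the multiplicities $j_1,\dots,j_h$ of its other points. We may order those points, since the contribution of the stratum is a direct summand of the ordered one.

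If $\lambda$ has denominator $\ga+\gr'$, then $\lambda(Q(v))$ depends only on the image of $v$ in $\Lambda/\Lambda'(-\gr')$. By Lemma~\ref{lem:aniso}, $H^0(\Lambda)$ maps onto this quotient. So, up to a shift, the ordered contribution is
\[
\mathcal S_0\otimes R\mathrm{pr}_!(\mathcal S_{j_1}\boxtimes\dots\boxtimes\mathcal S_{j_h}).
\]
Here $\mathrm{pr}$ forgets $h$ distinct unimodular points, $\mathcal S_0$ is the local exponential sum at $\gr_0$, and $\mathcal S_j$ is the local sum with exact denominator $j\xi$.

The complex $\mathcal S_0$ is lisse: $D$ is a unit at $\gr_0$, and \'etale locally on $T$ we can remove it by rescaling $v$ and $\lambda$. The complex $\mathcal S_j$ is built from the cohomology of the solution schemes of $Q(v)\equiv D$ modulo $j\xi$ and modulo $(j-1)\xi$. As $D$ has simple zeros, each such scheme is a point, or the quadric $Q=D(\xi)$, or an iterated affine space bundle over that quadric minus the origin. So any tensor product of the $\mathcal S_j$ is an iterated extension of shifts of two kinds of sheaves. The first are constant sheaves on $\{D(\xi)=0\}$, which is finite \'etale over $T$. The second are rank one sheaves of order at most $2$ on its complement in the unimodular locus. These are tame, so their direct images with compact supports are lisse on $T$ \cite{Swan}. Inclusion--exclusion over the diagonals and the K\"unneth formula now show that $\cK_2$ is lisse.

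Thus Proposition~\ref{prop:point} applies. By \cite{Deligne}, $H^i(\cK_{2,\tau})$ has weights at most $i$. So the main term depends only on the class of $\cK_{2,\tau}$ as a virtual Frobenius module. This class is determined by the major arc sums over the finite extensions of $k$. We have just seen that these sums are local, so they are the same for $g\cdot\Lambda$.
\end{proof}

\subsection{Step (IV): the conductor}

We now prove Theorem~\ref{thm:count}. Write $\Lambda=\Lambda_0(\gf)$, where $\gf=\sum\lfloor b_\gp/2\rfloor\gp$. The divisor $\gf$ is supported at unimodular places. The lattice $\Lambda_0$ is reduced, with all $b_\gp\le1$ and with invariant $e_0=e-\deg\gf$.

At a unimodular place, the conjugates of $\Lambda_{0,\gp}$ are the vertices of the Bruhat--Tits tree. Those containing a given $v\in\cX(F_\gp)$ form its \emph{axis}. The axis is a line, an edge or a vertex, according as $\chi_K(\gp)$ is $1$, $0$ or $-1$. We have $v\in\pi^{-i}\Lambda_{0,\gp}$ exactly when the distance $j_0$ from the base vertex to the axis is at most $i$.

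\emph{The case $e_0>e-r$.} Let $S_j$ be the number of vertices of the axis at distance $j$ from the base vertex. Then
\[
\sum_j S_jU^j=U^{j_0}\frac{1+U}{1-\chi_K(\gp)U},\qquad\text{so}\qquad\frac{U^{j_0}}{1-U}=\frac{1-\chi_K(\gp)U}{1-U^2}\sum_j S_jU^j .
\]
Thus the indicator function of $\Omega(\pi^{-i}\Lambda_{0,\gp})$ is a signed sum of the indicator functions for at most $2q_\gp^i$ vertices. So $N(g\cdot\Lambda)$ is a signed sum of at most $2^{\deg\gf}\abs{\gf}$ numbers $N(g'\cdot\Lambda_0)$, with signs independent of $g$. As $e_0\ge29r$, Proposition~\ref{prop:sqfree} proves the theorem in this case.

\emph{The case $e_0\le e-r$.} We use deformation (B). Let $d=-\chi(\Lie\cG)$ be the dimension of $\Bun$. For a divisor $0\le\fg\le\gf$ over $\bar k$, let $\cY_\fg$ be the stack of pairs $(\cE,v)$. Here $\cE\in\Bun$, and $v$ is a section of the twist of $\Lambda_0(\fg)$ by $\cE$, with $Q(v)=D$. Let $\cK^\fg$ be the direct image with compact supports of $\Ql$ under $\cY_\fg\to\Bun$. For perverse sheaves on stacks, see \cite{LO}.

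\begin{lem}\label{lem:start}
We have $\dim\cY_0\le d+e_0$, and $\cK^0\in{}^pD^{\le m_0}$ with $m_0=d+e_0+\max(e_0,0)$.
\end{lem}

\begin{proof}
Let $\Lambda_0'$ and $M_0'$ be formed from $\Lambda_0$ as in Step (II). For every local solution $v\in\Lambda_0$ we have $\ip{v,\Lambda_0'}=M_0'$ and $v^\perp\subset\Lambda_0'$. So the quadric is smooth, and $\Lie\cG\to v^\perp$ is onto. Hence $\cY_0$ is smooth of dimension $\chi(v^\perp)-\chi(\Lie\cG)=d+e_0$. It also follows that $\cG(O_\xi)$ has finitely many orbits on the local solutions. The determinant of $v^\perp$, as a lattice with values in $M_0'$, has valuation at most $1$. So its even Clifford algebra is the maximal order of $K_\xi$, and the units of that order stabilize $v$ inside $\cG(O_\xi)$.

The stack $\cY_0$ is a disjoint union of pieces $\cY$, according to the class of $v$ modulo $\Lambda_0'$. A fiber of dimension $j$ has cohomology in degrees at most $2j$. So it suffices to prove $\dim(\cY\times_{\Bun}\cY)\le m_0$. The triples $(\cE,v,v')$ with $v'=\pm v$ contribute $d+e_0$. Map the others to $Q(v-v')\in H^0(M_0')$, and note that $\chi(M_0')=d+2e_0$.

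Extend the constants to an uncountable algebraically closed field. The hypothesis $K\ne\F_{q^2}(t)$ means that $v^\perp$ stays anisotropic. So $v$ and $v'$ span a nondegenerate plane, and in particular $Q(v-v')\ne0$. By the theorems of Tsen and Witt, this value determines the triple at the generic point of $X$. It remains to choose the local components of $\cE$. At almost all points, $v$ and $v'$ generate a maximal order, and there is no choice. At each other point, the first paragraph leaves countably many choices, since the units have countable index in $K_\xi^\times$. Thus the fibers have dimension at most $0$.
\end{proof}

For a complex $\mathcal F$ on $\Bun$, write $\mathcal F\preceq m$ if ${}^pH^i(\mathcal F)$ is lisse for all $i>m$. This property is stable under extensions and direct summands. For a unimodular point $\xi$, the pairs of torsors that are neighbors at $\xi$ form a stack with two $\PP^1$-fibrations $\mathrm{pr}_1,\mathrm{pr}_2$ over $\Bun$. Put $H_\xi=R\mathrm{pr}_{1*}\mathrm{pr}_2^*$.

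\begin{lem}\label{lem:hecke}
If $\mathcal F\preceq m$, then $H_\xi\mathcal F\preceq m+1$.
\end{lem}

\begin{proof}
The functor preserves lisse complexes, and the assertion can be checked over quasi-compact open substacks. So it suffices to prove that a simple perverse sheaf $\mathcal P$ with $H_\xi\mathcal P\notin{}^pD^{\le1}$ is lisse. By \cite[4.2.6]{BBD}, such a sheaf satisfies $\mathrm{pr}_2^*\mathcal P\simeq\mathrm{pr}_1^*\mathcal P'$ for some perverse sheaf $\mathcal P'$. Let $Z$ and $Z'$ be the loci where $\mathcal P$ and $\mathcal P'$ are not lisse. They are closed and nowhere dense, and $\mathrm{pr}_2^{-1}Z=\mathrm{pr}_1^{-1}Z'$. So $Z\cup Z'$ is stable under passing to neighbors at $\xi$.

Any two points of $\Bun(\bar k)$ are joined by a chain of such neighbors. Indeed, $\mathrm{SL}_2$ over $\bar k(t)$ has strong approximation away from $\xi$, and local units are squares. So the only invariant of a torsor under chains of even length is its determinant in $\operatorname{Pic}(X)/2=\mathbb Z/2\mathbb Z$, and one step changes this invariant. Hence $Z\cup Z'$ is empty.
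\end{proof}

\begin{lem}\label{lem:cond}
We have $\dim\cY_\gf\le d+e$ and $\cK^\gf\preceq m_0+\deg\gf$.
\end{lem}

\begin{proof}
Let $\widetilde\cY_\fg$ be the stack of triples $(\cE,\cE',v)$, where $(\cE',v)\in\cY_0$ and $\cE$ is a modification of $\cE'$. We require the distance between them at each $\xi$ to be at most $\ord_\xi\fg$ and of the same parity. This stack has dimension at most $d+e_0+\deg\fg$. The Schubert varieties of $\mathrm{PGL}_2$ are rationally smooth. So by geometric Satake \cite{MV}, the direct image $\widetilde\cK^\fg$ with compact supports of $\Ql$ from this stack is a summand of $\prod H_\xi^{\ord_\xi\fg}\cK^0$. By Lemmas~\ref{lem:start} and \ref{lem:hecke}, $\widetilde\cK^\fg\preceq m_0+\deg\fg$.

Forgetting $\cE'$ gives a proper surjection $\widetilde\cY_\fg\to\cY_\fg$, whose fibers consist of the permitted vertices on the axes of $v$. This proves the dimension bound. Let $\cY_\fh^\circ$ be the stratum where $v$ has polar divisor exactly $\fh$, and let $\cK^{\fh,\circ}$ be its direct image with compact supports. Over this stratum the surjection is, up to nilpotents, a trivial cover. Indeed, the rank two lattice of $\cE$ at $\xi$ is invertible over a fixed order of $K_\xi$. The sections of the cover are obtained by multiplying this lattice by fractional ideals of the maximal order. The cover has degree one when $\fh=\fg$.

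So the cone of $\cK^{\fg,\circ}\to\widetilde\cK^\fg$ is an iterated extension of complexes $\cK^{\fh,\circ}$ with $\fh<\fg$. By induction on $\deg\fg$, this cone is $\preceq m_0+\deg\fg-1$, and hence $\cK^{\fg,\circ}\preceq m_0+\deg\fg$. Finally, $\cK^\gf$ is an iterated extension of the $\cK^{\fg,\circ}$ with $\fg\le\gf$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:count}]
Since $e_0\le e-r$, we have $m_0+\deg\gf\le d+2e-r<d+J$. Hence $\cK_2={}^p\tau^{\ge d+J}\cK^\gf$ is a lisse complex on $\Bun$, defined over $k$. Each $g\in\widehat A^1$ gives a point $\cE_g\in\Bun(k)$ with twisted lattice $g\cdot\Lambda$. This point lifts to a $k$-point of a smooth chart \cite[Th\'eor\`eme~6.3]{LMB}. By Proposition~\ref{prop:point}, it remains to show that the Frobenius modules $H^i(\cK_{2,\cE_g})$ do not depend on $g$.

Choose a unimodular place $\gq$. The algebra $A$ splits there, so by strong approximation \cite[Chapter~28]{Voight} we may assume $g\in A^1_\gq$. Then $\cE_1$ and $\cE_g$ are at even distance in the tree at $\gq$. Two vertices at distance $2$ are neighbors of a common vertex, and the neighbors of a vertex form a family $\operatorname{Res}_{k(\gq)/k}\PP^1\to\Bun$. The source is geometrically simply connected. A lisse sheaf on it therefore has isomorphic stalks, as Frobenius modules, at all its $k$-points. This proves Theorem~\ref{thm:count}, and with it Theorem~\ref{thm:main}.
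\end{proof}

\section{Examples}\label{sec:ex}

In this section $q$ is odd and large in terms of $\varepsilon$, and $K\ne\F_{q^2}(t)$. The first corollary answers Question~\ref{que} for definite orders over $k[t]$.

\begin{cor}\label{cor:def}
Let $A$ be ramified at $\infty$, and let $K$ embed into $A$. Let $\cO\subset A$ be a Bass $k[t]$-order, and let $B\subset K$ be a $k[t]$-order with
\[
\deg\gD\ge(2+\varepsilon)\deg\gd+1003\,(1+\omega(\cO)).
\]
If $B$ embeds optimally into one order in the genus of $\cO$, then it embeds optimally into all of them.
\end{cor}

\begin{proof}
Extend $B$ and the given member of the genus by the maximal orders at $\infty$. Then $\Omega^*_\infty=\cX(F_\infty)$. The function $\kappa_\infty$ takes both values on this set, because $K_\infty$ is a field and $\Nr(A_\infty^\times)=F_\infty^\times$. So $\Delta=1$ by \eqref{eq:siegel}, and Theorem~\ref{thm:main} applies.
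\end{proof}

\begin{ex}\label{ex:sharp}
In Corollary~\ref{cor:def}, let $\gd$ be prime and let both orders be maximal. By the mass formula, the genus has at least $(\abs{\gd}-1)/(2q^2)$ types. By Eichler's trace formula, at most $2h(B)\le4(\sqrt q+1)^{\deg\gD}$ of them contain a copy of $B$. If $\deg\gD\le(2-\varepsilon)\deg\gd$, this is a vanishing proportion as $\deg\gd\to\infty$. So the coefficient $2$ is best possible.
\end{ex}

\begin{ex}\label{ex:sel}
Let $q\equiv3\pmod4$ and $K=F(\sqrt t)$. Let $A=K\oplus Kj$ with $j^2=-1$, and take $v_*=\sqrt t$. Fix $m\ge1$. Put $\cO_\gp=O_{K_\gp}\oplus\pi^mO_{K_\gp}j$ at $0$ and $\infty$, and $\cO_\gp=O_{K_\gp}\oplus O_{K_\gp}j$ elsewhere. This Bass order has Eichler invariant $0$ and $n_\gp=2m+1$ at the two ramified places. Let $B$ have conductor $f$, a monic polynomial prime to $t$.

At $0$ and $\infty$, each local solution $v$ is close to $\pm v_*$. If it is close to $v_*$, then $v+v_*$ conjugates $v_*$ to $v$, and its reduced norm is $\Nr(2v_*)$ times a square. Also $j$ conjugates $v_*$ to $-v_*$ and has norm $1$. So $\kappa_\gp=1$ at these two places. Elsewhere $\kappa_\gp=\chi_K(\gp)^{\ord_\gp f}$ on $\Omega_\gp^*$. Hence $\Delta(B,\cO)=1$ exactly when the Jacobi symbol $(t/f)$ is $1$.

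Suppose that $\deg f\ge(4+2\varepsilon)m+1503$. Theorem~\ref{thm:main} then says that
\[
y^2-t^{2m-1}(x^2-tz^2)=f^2,\qquad\deg x\le\deg f-2m+1,\quad\deg z\le\deg f-2m,
\]
has a solution in $k[t]$ with $\gcd(x,y,z)=1$ if and only if $(t/f)=1$.
\end{ex}

Bass orders of high level at $\infty$ cut out small caps on the sphere $\cX(F_\infty)$. Bourgain, Rudnick and Sarnak \cite{BRS} conjectured that the $N$ lattice points on a sphere in $\mathbb R^3$ meet every cap of relative area $N^{-1+\varepsilon}$. Here is the analogue over $k[t]$.

\begin{cor}\label{cor:cover}
Let $A$ be ramified at $\infty$, let $\cO$ be a Bass $k[t]$-order, and let $\varepsilon<1/2$. Let $D\in k[t]$ be squarefree, everywhere locally represented by $\cO\cap V$, and of large degree in terms of $\cO$ and $\varepsilon$. Then for every $v_0\in\cX(F_\infty)$ there is $v\in\cO\cap V$ with
\[
Q(v)=D\qquad\text{and}\qquad\abs{Q(v-v_0)}_\infty\le\abs{D}_\infty^{1/2+\varepsilon}.
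\]
\end{cor}

The cap has relative area about $\abs{D}_\infty^{-1/2+\varepsilon}$, and there are $\abs{D}_\infty^{1/2+o(1)}$ lattice points. So the exponent $1/2$ is best possible.

\begin{proof}
Put $a=\lceil(1/2-\varepsilon)\deg D\rceil$. Let $O_\infty[cv_0]$, with $c\in F_\infty^\times$, be the maximal order of $F_\infty(v_0)$. Extend $\cO$ by
\[
\cO_\infty=O_\infty[cv_0]\oplus\{u\in v_0^\perp\mid\abs{Q(u)}_\infty\le q^{-a}\abs{Q(cv_0)}_\infty\}.
\]
This order contains a maximal quadratic order, so it is Bass, and $n_\infty\le a+3$. Let $B$ be the maximal $X$-order of $F(\sqrt D)$. Condition \eqref{eq:range} holds for large $\deg D$, since $\omega$ stays bounded. At a prime dividing $D$ but not $\gd$, the function $\kappa_\gp$ takes both values on $\Omega_\gp^*$. So $\Delta=1$.

Theorem~\ref{thm:main} now gives a lattice point $v=yv_0+u$, with $u\perp v_0$ and $\abs{Q(u)}_\infty\le q^{-a}\abs{D}_\infty$. Thus $\abs{1-y^2}_\infty\le q^{-a}$. After changing the sign of $v$ if necessary, we have $\abs{1-y}_\infty\le q^{-a}$. It remains to note that $Q(v-v_0)=2D(1-y)$.
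\end{proof}

The Bass condition enters the proof through the bound $\nu\le1$. Without it, the boundary in Step (II) can have excess dimension, and Lemma~\ref{lem:bad} no longer applies.

\begin{que}
Does Theorem~\ref{thm:main} remain true for Gorenstein orders that are not Bass?
\end{que}

\end{document}
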